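\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Hscr}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemmas]{Remark}

\title{On a theorem by Keller, Murfet and Van den Bergh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
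Keller, Murfet and Van den Bergh have shown that an algebraic
$3$-Calabi-Yau category containing a $3$-cluster tilting object with
endomorphism ring $k$ is an orbit category of the derived category of
a Kronecker quiver with $n$ arrows. We give a short proof. Both
categories contain a distinguished triangle of the same shape, and we
show that this triangle determines the category. The only data to be
lifted to the DG-level are $n$ cocycles and one homotopy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an arbitrary field $k$. The theorem which concerns us grew
out of an example of Iyama and Yoshino.

\begin{example}\label{ex}
Let $k$ be algebraically closed of characteristic zero and let $R$ be
the ring of even power series in four variables. The stable category of
maximal Cohen-Macaulay $R$-modules is $3$-Calabi-Yau. The odd power
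series form a $3$-cluster tilting object in it, with endomorphism ring
$k$ \cite[Thm.~9.3]{IY}.
\end{example}

Keller, Murfet and Van den Bergh described all algebraic categories with
these properties, in analogy with the acyclicity theorem of Keller and
Reiten \cite{KR}. Let $Q_n$ be the quiver with two vertices and $n$
parallel arrows.

\begin{theorem}[{\cite[Thm.~1.4]{KMV}}; see \S\ref{sec:main}]\label{main}
Let $\Tscr$ be an algebraic Krull-Schmidt $3$-Calabi-Yau category, let
$T\in\Tscr$ be $3$-cluster tilting with $\End(T)=k$, and put
$n=\dim\Ext^{-1}(T,T)$. Then there is an exact equivalence
\[
\Tscr\cong D^b(\md(kQ_n))/(\tau^{1/2}[-1]).
\]
\end{theorem}

As in \cite{KMV}, the square root $\tau^{1/2}$ of the Auslander-Reiten
translate is the derived reflection functor, twisted by a non-degenerate
symmetric or antisymmetric form which is attached to $T$. It moves the
Auslander-Reiten component of the projectives by one step (see
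\S\ref{sec:root}). In Example \ref{ex} one has $n=6$.

\medskip

The proof in \cite{KMV} constructs a functor from the orbit category to
$\Tscr$. For this it rigidifies a homotopy action of $kQ_n$, and then an
equivariant isomorphism, by two lifting lemmas from the appendix to
\cite{KR}. Next it applies the universal property of DG orbit
categories. The functor is shown to be an equivalence using the list of
indecomposable objects, and the symmetry of the form is deduced
afterwards from the Serre functor.

For $n\ge2$ the theorem is also a case of Hanihara's more general Morita
theorem \cite{H1}. There $\Tscr$ is first realized as a Verdier quotient
of the perfect derived category of a truncated derived endomorphism
algebra. This algebra is then identified with a tensor algebra, and the
quotient with an orbit category. The first of these steps is now
available in great generality \cite{KY,To,H3}.

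\medskip

We use none of these results. Instead we prove a uniqueness statement,
and apply it to both sides of the desired equivalence. Let $b=(b_{ij})$
be an $n\times n$ matrix over $k$, with $n\ge 0$. We say that an object
$T$ of a triangulated category is \emph{of type $b$} if
\begin{equation}\label{rigid}
\End(T)=k,\qquad \Ext^1(T,T)=\Ext^2(T,T)=0,
\end{equation}
and if there are morphisms $\xi_1,\dots,\xi_n:T[1]\to T$ and a
distinguished triangle
\begin{equation}\label{triangle}
T[2]\xrightarrow{u}T[1]^n\xrightarrow{v}T\xrightarrow{\alpha}T[3],
\qquad u_i=\sum_j b_{ij}\,\xi_j[1],\quad v_i=\xi_i.
\end{equation}

\begin{proposition}[see \S\ref{sec:unique}]\label{unique}
Let $\Tscr$ and $\Tscr'$ be algebraic triangulated categories, generated
by objects $T$ and $T'$ of the same type $b$. Then there is an exact
equivalence $\Tscr\cong\Tscr'$ which sends $T$ to $T'$.
\end{proposition}

The idea is as follows. A homotopy witnessing $vu=0$ gives a morphism
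from the DG-algebra
\[
\Gamma=k\langle x_1,\dots,x_n,t\rangle,\qquad dt=\sum_{i,j}b_{ij}x_ix_j,
\]
to the derived endomorphism algebra $E$ of $T$. By the five lemma this
morphism is bijective on cohomology in negative degrees. It follows that
the $\Gamma$-module $E$ has a universal property which does not mention
$\Tscr$, and Yoneda's lemma finishes the argument.

To deduce Theorem \ref{main} it remains to find an object of type $b$
on each side. This is a short computation with triangles. In particular
we do not have to know that the orbit category is Calabi-Yau, or that it
has a cluster tilting object. We also obtain the symmetry of the form
directly from Serre duality, as asked for in \cite[Rem.~4.4.4]{KMV}.

\section{Acknowledgement}
Several ingredients are due to others. The triangle \eqref{triangle},
the form it defines and the functor $\tau^{1/2}$ come from \cite{KMV},
which builds on \cite{IY} and on the tilting modules of \cite{APR}.
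Lemmas \ref{root} and \ref{matrix}, and the $\Ext$ computation in Lemma
\ref{orbit}, have counterparts in \cite[\S4]{KMV}; we prove them again.

The algebra $\Gamma$ is of the kind introduced by Ginzburg \cite{Gi}. For
invertible $b$ it is an instance of Tomonaga's tensor models \cite{To},
and the relation $\sum x_i^2$ was linked to $\tau^{1/2}$ in \cite{H2}.
Proposition \ref{unique} is an elementary form, in our situation, of the
principle that the truncated derived endomorphism algebra of a cluster
tilting object determines the category \cite{KY,H1,To,H3}. Exhausting a
module by its truncations is a standard device, used for instance in
\cite{KY}. So is the characterization of a localization by maps to local
modules; see \cite{BCL}.

\section{Notations and conventions}
Categories and functors are $k$-linear and modules are right modules.
The derived category of a DG-algebra $E$ is $D(E)$. We put
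$\Ext^i(X,Y)=\Hom(X,Y[i])$. The transpose of a matrix $g$ is $g^\top$,
and $g^{-\top}$ is the inverse of $g^\top$.

For a set $S$ of objects, $\langle S\rangle$ is the smallest strictly
full triangulated subcategory containing $S$, and $S$ \emph{generates}
if this is the whole category. We use the usual d\'evissage: an exact
functor $G$ which is bijective on $\Ext^i(X,Y)$ for all $i$ and all
$X,Y\in S$ restricts to an equivalence
$\langle S\rangle\to\langle GS\rangle$.

A triangulated category is \emph{algebraic} if it is equivalent to the
stable category of a Frobenius category. It is \emph{$3$-Calabi-Yau} if
it is $\Hom$-finite and $\Hom(X,Y)^*\cong\Hom(Y,X[3])$ bifunctorially. In
that case the duality is given by traces $\tr_X:\Hom(X,X[3])\to k$,
which are non-zero for $X\neq0$ and satisfy
\begin{equation}\label{trace}
\tr_X(\psi\circ\varphi)=\tr_Y(\varphi[3]\circ\psi)
\qquad(\varphi:X\to Y,\ \psi:Y\to X[3]).
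\end{equation}
Of a $3$-cluster tilting object $T$ with $\End(T)=k$ we use only the
following property: $\Ext^1(T,Y)=\Ext^2(T,Y)=0$ if and only if $Y$ is a
finite sum of copies of $T$.

\section{An approach through uniqueness}
\subsection{Preliminaries on algebraic categories}
We quote two theorems of Keller. The first is the standard way of using
the hypothesis ``algebraic''. The second provides the triangulated
structure which appears in the statement of Theorem \ref{main}.

\begin{theorems}[{\cite[\S4.3]{K1}}]\label{morita}
If an algebraic triangulated category $\Tscr$ is generated by an object
$T$, then there are a DG-algebra $E$ and an exact equivalence from
$\Tscr$ to $\langle E\rangle\subset D(E)$ which sends $T$ to $E$.
\end{theorems}

\begin{theorems}[{\cite[\S4]{K2}}]\label{keller}
Let $C$ be a finite dimensional hereditary algebra and let $F$ be an
autoequivalence of $\Hscr=D^b(\md(C))$ given by tensoring with a complex
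of bimodules. Assume there is an $N$ such that, for every indecomposable
$X\in\Hscr$, the object $F^jX$ is a module for only finitely many $j$,
and some $F^jX$ is of the form $M[i]$ with $M$ a module and
$0\le i\le N$. Then the orbit category $\Hscr/F$, whose morphism spaces
are $\bigoplus_{j\in\mathbb Z}\Hom_\Hscr(X,F^jY)$, is canonically an
algebraic triangulated category, and the projection $\Hscr\to\Hscr/F$ is
exact.
\end{theorems}

\subsection{The square root of $\tau$ attached to a matrix}\label{sec:root}
Put $C=kQ_n$ and $\Hscr=D^b(\md(C))$. A $C$-module is a triple $(U,V,c)$,
where $c$ consists of $n$ linear maps $c_j:V\to U$. The indecomposable
projectives $P_1=(k,0,0)$ and $P_2$ represent the functors $U$ and $V$.
The maps $c_j$ are induced by a basis $w_1,\dots,w_n$ of
$\Hom(P_1,P_2)$.

Fix $b\in\GL_n(k)$. Let $P_3$ be the cone of the map $P_1\to P_2^n$ whose
$i$-th component is $\sum_jb_{ij}w_j$, and let $w_i':P_2\to P_3$ be the
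inclusion of the $i$-th summand. Thus we have a distinguished triangle
\begin{equation}\label{mesh}
P_1\xrightarrow{\ bw\ }P_2^n\xrightarrow{\ w'\ }P_3\longrightarrow P_1[1].
\end{equation}
As $\RHom(P_2,P_1)=0$, the $w_i'$ form a basis of $\RHom(P_2,P_3)$. As
$b$ is invertible we have $\RHom(P_3,P_2)=0$, whence
$\RHom(P_3,P_3)=\RHom(P_3,P_1[1])=k$. Moreover $P_2$ and $P_3$ generate
$\Hscr$.

Make $B=P_2\oplus P_3$ a complex of bimodules by letting $w_i$ act on the
left as $w_i'$. By d\'evissage $\sigma=-\otimes^L_CB$ is an
autoequivalence of $\Hscr$, with
\begin{equation}\label{sigma}
\sigma P_1=P_2,\qquad \sigma P_2=P_3,\qquad \sigma w_i=w_i'.
\end{equation}
Its quasi-inverse $a=\Hom_C(B,-)=-\otimes_C^L\Hom_C(B,C)$ is given by
\begin{equation}\label{reflection}
a(U,V,c)=(V,V',\pr),\qquad
V'=\cone\Bigl(V^n\to U,\ y\mapsto\sum_{i,j}b_{ij}c_j(y_i)\Bigr)[-1],
\end{equation}
where $\pr$ consists of the $n$ projections $V'\to V^n\to V$. For $b=1$
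this is the derived reflection functor, which we denote by $r$. In
general $a$ differs from $r$ by a change of basis in the arrows, so it is
the functor called $a$ in \cite[\S4.2]{KMV}.

\begin{lemmas}\label{root}
If $b^\top=\pm b$ then $a^2\cong\tau$.
\end{lemmas}
\begin{proof}
The isomorphism $r^2\cong\tau$ is classical \cite{Ga}. To see it, apply
the Nakayama functor to the functorial projective resolution
$V^n\otimes P_1\to(U\otimes P_1)\oplus(V\otimes P_2)$ of $(U,V,c)$. The
resulting complex has components $V^n\to U$ and
$V^{n\times n}\to U^n\oplus V$, the second map being
$(y_{ij})\mapsto((\sum_jc_jy_{ij})_i,-\sum_i y_{ii})$. Up to signs on the
summands this is \eqref{reflection} applied twice with $b=1$.

For $g\in\GL_n(k)$ put $g_*(U,V,c)=(U,V,gc)$, so that $a=r\,b_*$. The
substitution $y\mapsto g^\top y$ in \eqref{reflection} gives
$r\,g_*\cong(g^{-\top})_*\,r$. Hence
\[
a^2=r\,b_*\,r\,b_*\cong r\,(bb^{-\top})_*\,r=r\,(\pm1)_*\,r.
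\]
Finally $(-1)_*$ is isomorphic to the identity via $(1_U,-1_V)$.
\end{proof}

In this case we write $a=\tau^{1/2}$. Since $aP_2\cong P_1$, this functor
sends each term of the sequence
$\dots,\tau P_2,P_1,P_2,\tau^{-1}P_1,\dots$ to the preceding one.

\subsection{An object of type $b$ in the orbit category}
We keep the notations of \S\ref{sec:root} and put $F=a[-1]$.

\begin{lemmas}\label{orbit}
The category $\Dscr=\Hscr/F$ is algebraic triangulated. It is generated
by $P_3$, and $P_3$ is of type $b$ in $\Dscr$.
\end{lemmas}
\begin{proof}
Since $C$ is hereditary, an indecomposable object of $\Hscr$ has its
cohomology in a single degree. By \eqref{reflection}, $F$ raises this
degree by $1$ or $2$. So Theorem \ref{keller} applies with $N=1$.

Now $P_1$ has degree $0$ and $FP_1=(0,k,0)[-2]$ has degree $2$. Hence
every other $F^jP_1$ has degree $<0$ or $>2$. As moreover
$\RHom(P_1,FP_1)=0$, only $j=0$ contributes to
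\[
\Ext^i_\Dscr(P_1,P_1)=\bigoplus_j\Hom_C(P_1,H^i(F^jP_1))
\]
when $i=0,1,2$. Thus $P_1$ satisfies \eqref{rigid} in $\Dscr$.

In $\Dscr$ we have isomorphisms $(\sigma M)[1]\to M$, natural in
$M\in\Hscr$. By \eqref{sigma} they yield isomorphisms
$\theta_1:P_2[1]\to P_1$ and $\theta_2:P_3[1]\to P_2$ with
$w_j\circ\theta_1=\theta_2\circ w_j'[1]$. So $P_1$ and $P_2$ are shifts
of $T=P_3$, and therefore $T$ generates $\Dscr$ and satisfies
\eqref{rigid}. Put $\xi_j=w_j'\circ\theta_2$. Then
$w_j\circ\theta_1\circ\theta_2[1]=\theta_2\circ\xi_j[1]$. Hence the
isomorphisms $\theta_1\circ\theta_2[1]:T[2]\to P_1$ and
$\theta_2:T[1]\to P_2$ turn the image of \eqref{mesh} into a triangle of
the form \eqref{triangle}.
\end{proof}

\subsection{The type of a $3$-cluster tilting object}
Let $\Tscr$, $T$ and $n$ be as in Theorem \ref{main}.

\begin{lemmas}\label{matrix}
The object $T$ generates $\Tscr$, and it is of type $b$ for some
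$b\in\GL_n(k)$.
\end{lemmas}
\begin{proof}
Put $h^i=\Ext^i(T,T)$. We have $h^0=k$ and $h^1=h^2=0$, which is
\eqref{rigid}. For $M\in\Tscr$ consider the evaluation map
\[
X=(\Hom(T,M)\otimes T)\oplus(\Ext^1(T,M)\otimes T[-1])\longrightarrow M.
\]
It is surjective on $\Hom(T,-)$ and bijective on $\Ext^1(T,-)$, and
$\Ext^2(T,X)=0$. So its cocone is killed by $\Ext^1(T,-)$ and
$\Ext^2(T,-)$, and is therefore a sum of copies of $T$. Hence
$M\in\langle T\rangle$.

By duality $h^3$ is one-dimensional. Complete a generator $\alpha$ to a
distinguished triangle
$T[2]\xrightarrow{u}Y[1]\xrightarrow{v}T\xrightarrow{\alpha}T[3]$. We get
exact sequences
\[
h^{i-2}\xrightarrow{\alpha}h^{i+1}\to\Ext^i(T,Y)\to h^{i-1}
\xrightarrow{\alpha}h^{i+2}.
\]
As $\alpha:h^0\to h^3$ is bijective, the middle term vanishes for
$i=1,2$. For $i=0$ we find $\Hom(T,Y)\cong h^{-1}$. So $Y\cong T^n$, and
the components $\xi_i$ of $v$ form a basis of $\Hom(T[1],T)$. Applying
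$\Hom(-,T[1])$ to the triangle and using $h^1=h^2=0$ once more, we see
that the components of $u$ form a basis of $\Hom(T[2],T[1])$. They are
therefore obtained from the basis $(\xi_j[1])_j$ by an invertible matrix
$b$.
\end{proof}

\begin{lemmas}\label{symmetry}
One has $b^\top=\pm b$.
\end{lemmas}
\begin{proof}
Fix $i$. Both rows of the diagram
\[
\begin{CD}
T[1]^n @>v>> T @>\alpha>> T[3] @>{-u[1]}>> T[2]^n\\
@V{\pr_i}VV @V{\gamma}VV @V{(b_{ij})_j}VV @VV{\pr_i}V\\
T[1] @>>{\alpha[1]}> T[4] @>>{u[2]}> T[3]^n @>>{-v[2]}> T[2]
\end{CD}
\]
are distinguished, being rotations of \eqref{triangle} up to an even
number of signs. The right hand square commutes by the formula for
$u_i$. So there is a $\gamma$ making the whole diagram commute. This
means that $\gamma\circ\xi_l=\delta_{il}\,\alpha[1]$ and
$b_{ij}\,\alpha=\sum_lb_{jl}\,\xi_l[3]\circ\gamma$. Taking traces and
using \eqref{trace} we obtain
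\[
b_{ij}\tr_T(\alpha)=\sum_lb_{jl}\tr_{T[1]}(\gamma\circ\xi_l)
=b_{ji}\tr_{T[1]}(\alpha[1]).
\]
The traces of $\alpha$ and $\alpha[1]$ are non-zero. So
$b^\top=\lambda b$ for a scalar $\lambda$, and transposing again gives
$b=\lambda^2b$.
\end{proof}

\subsection{Proof of Proposition \ref{unique}}\label{sec:unique}
Here $b$ is any $n\times n$ matrix. Let
$\Gamma=k\langle x_1,\dots,x_n,t\rangle$ be the free algebra, made into
a DG-algebra by
\[
|x_i|=-1,\qquad |t|=-3,\qquad dx_i=0,\qquad dt=\sum_{i,j}b_{ij}x_ix_j.
\]
Let $I=\Gamma^{<0}$ be its augmentation ideal, so that $k=\Gamma/I$. We
call $M\in D(\Gamma)$ \emph{local} if $\RHom_\Gamma(k,M)=0$.

\begin{lemmas}\label{key}
Let $E$ be a DG-algebra such that $E\in D(E)$ is of type $b$. Then there
is a morphism of DG-algebras $\rho:\Gamma\to E$ with the following
properties.
\begin{enumerate}
\item The $\Gamma$-module $E$ is local.
\item The map $H^i(\rho)$ is bijective for $i\le2$.
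\item For every local $M$, composition with $\rho$ is a bijection
\[
\Hom_{D(\Gamma)}(E,M)\to\Hom_{D(\Gamma)}(\Gamma,M)=H^0(M).
\]
\end{enumerate}
\end{lemmas}
\begin{proof}
Represent $\xi_i$ as left multiplication by a cocycle $z_i\in E^{-1}$.
The cone of $u$ is then the semi-free DG-module
\[
K=e_1E\oplus\dots\oplus e_nE\oplus fE,\qquad
de_i=0,\quad df=\sum_{i,j}b_{ij}e_iz_j,
\]
with $|e_i|=-1$ and $|f|=-3$. Since \eqref{triangle} is distinguished,
there is a quasi-isomorphism $q:K\to E$ whose restriction to
$\bigoplus_i e_iE$ represents $v$. Thus $q(e_i)=z_i+ds_i$ for certain
$s_i\in E^{-2}$. Let $s:K\to E$ be the $E$-linear map of degree $-1$ with
$s(e_i)=s_i$ and $s(f)=0$. Replacing $q$ by $q-(ds+sd)$ we may assume
$q(e_i)=z_i$. Then $dq(f)=\sum b_{ij}z_iz_j$, so
\[
\rho(x_i)=z_i,\qquad\rho(t)=q(f)
\]
defines a morphism of DG-algebras.

(1) Sorting words by their first letter gives
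$I=x_1\Gamma\oplus\dots\oplus x_n\Gamma\oplus t\Gamma$. So $I$ is
semi-free: it is the cone of the map $\Gamma[2]\to\Gamma[1]^n$ with
components $\sum_jb_{ij}x_j$. Hence $I\otimes_\Gamma E=K$, and the
multiplication map $I\otimes_\Gamma E\to E$ is $q$. It follows that
$k\otimes^L_\Gamma E=\cone(q)=0$, and by adjunction
$\RHom_\Gamma(k,E)=0$.

(2) For $A=\Gamma$ and for $A=E$, the map $I\otimes_\Gamma A\to A$ is
bijective on $H^i$ when $i<0$. So for $i<0$ the description of $I$ as a
cone gives exact sequences
\[
H^{i+2}(A)\to H^{i+1}(A)^n\to H^i(A)\to H^{i+3}(A)\to H^{i+2}(A)^n,
\]
compatible with $\rho$. By \eqref{rigid}, $H^i(\rho)$ is bijective for
$i=0,1,2$. The five lemma and descending induction give the same for all
$i<0$.

(3) Let $N=\cone(\rho)$. We must show that $\RHom_\Gamma(N,M)=0$. As
$\Gamma=k\oplus\Gamma^{<0}$, the truncations
\[
N_p=(\cdots\to N^{p-1}\to Z^p(N)\to0)
\]
are DG-submodules of $N$, and $N_p/N_{p-1}$ is quasi-isomorphic to
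$H^p(N)[-p]$, a direct sum of copies of $k[-p]$. By (2), $N_0$ is
acyclic. Since $M$ is local, induction gives $\RHom_\Gamma(N_p,M)=0$ for
all $p\ge0$. As $N$ is the union of the $N_p$, we conclude by the exact
sequence
\[
0\to\bigoplus_{p\ge0}N_p\xrightarrow{1-\mathrm{shift}}
\bigoplus_{p\ge0}N_p\to N\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
By Theorem \ref{morita} we may assume that $T=E$ and
$\Tscr=\langle E\rangle\subset D(E)$. Choose $\rho$ as in Lemma
\ref{key}. Restriction along $\rho$ gives the first of the maps
\[
\Hom_{D(E)}(E,E[i])\to\Hom_{D(\Gamma)}(E,E[i])\to H^i(E).
\]
The composition is the canonical bijection, and the second map is
bijective by (1) and (3). So the first map is bijective. By d\'evissage
$\Tscr$ is equivalent to $\langle E\rangle\subset D(\Gamma)$.

In the same way $\Tscr'$ is equivalent to
$\langle E'\rangle\subset D(\Gamma)$, for the same $\Gamma$. By (1) and
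(3), $E$ and $E'$ both represent the functor $H^0$ on the full
subcategory of local objects of $D(\Gamma)$. Hence $E\cong E'$ in
$D(\Gamma)$, and so $\langle E\rangle=\langle E'\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
By Lemmas \ref{matrix} and \ref{symmetry}, $T$ generates $\Tscr$ and is of
type $b$, where $b\in\GL_n(k)$ and $b^\top=\pm b$. By Lemma \ref{root}
this matrix defines a square root $\tau^{1/2}$. By Lemma \ref{orbit} the
category $D^b(\md(kQ_n))/(\tau^{1/2}[-1])$ is algebraic and is generated
by an object of the same type $b$. Proposition \ref{unique} now gives the
equivalence.\qed

\begin{remarks}
In Lemma \ref{matrix} the morphism $\alpha$ is unique up to a scalar, so
the triangle \eqref{triangle} is unique up to isomorphism. Hence $T$
determines $b$ up to the substitutions $b\mapsto\lambda\,gbg^\top$ with
$\lambda\in k^*$ and $g\in\GL_n(k)$. Thus, as in \cite{KMV}, the form
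defining $\tau^{1/2}$ is canonical up to a scalar.
\end{remarks}

\end{document}
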